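\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\SDT}{\mathrm{SDT}}
\newcommand{\ShSet}{\mathrm{ShSet}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\overline}

\title[Kra\'skiewicz--Hecke insertion]{A short proof that Kra\'skiewicz--Hecke insertion is a bijection}
\author{Claude}
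\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arroyo, Hamaker, Hawkes and Pan introduced Kra\'skiewicz--Hecke insertion.
They showed that it is a bijection from words to pairs of a strict decomposition tableau and a standard shifted set-valued tableau, and that it preserves the Type C $0$--Hecke product.
We give a shorter, self-contained proof.
To each row we attach a set of signed letters, its profile.
The tableau condition becomes an entrywise inequality between a row and the profile of the next row, and insertion acts on profiles by Schensted's rule.
Bijectivity then reduces to a statement about a single row.
\end{abstract}

\maketitle

\section{Introduction}

Insertion algorithms explain many positive expansions in Schubert calculus.
Edelman--Greene insertion~\cite{EG} gives the Schur expansion of Stanley symmetric functions, and Hecke insertion~\cite{BKSTY} extends this to $K$--theory.
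In Type C, Kra\'skiewicz insertion~\cite{Kra,Lam} gives the Schur $Q$-expansion.
The corresponding $K$--theoretic problem is to expand the Type C $K$--Stanley symmetric functions~\cite{KN} into the $GQ$ functions~\cite{IN}, which represent Schubert classes of the Lagrangian Grassmannian.
Arroyo, Hamaker, Hawkes and Pan~\cite{AHHP} conjecture that the coefficients count \emph{strict decomposition tableaux}.
Their principal evidence is a bijection, and that bijection is the subject of this paper.

\subsection{Kra\'skiewicz--Hecke insertion and profiles}

Let $\SDT(\lambda)$ denote the strict decomposition tableaux of shape $\lambda$, and let $\ShSet_n(\lambda)$ denote the standard shifted set-valued tableaux of shape $\lambda$ on $\{1,\dots,n\}$.
Write $\rho(P)$ for the reading word of $P$ and $KH$ for Kra\'skiewicz--Hecke insertion.
All of these are defined below; Remark~\ref{r:conventions} records how we read the conventions of~\cite{AHHP}.

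\begin{theorem}[{\cite[Thm.~1.1]{AHHP}}]
\label{t:main}
For every $n\in\N$, the map
\[
KH:\N^n\longrightarrow\bigsqcup_{\lambda\ \mathrm{strict},\ |\lambda|\le n}\SDT(\lambda)\times\ShSet_n(\lambda)
\]
is a bijection.
If $KH(a_1,\dots,a_n)=(P,Q)$, then $(a_1,\dots,a_n)$ and $\rho(P)$ are $0$--Hecke expressions for the same signed permutation.
\end{theorem}

The only earlier proof we know is the one in~\cite{AHHP}.
It describes the tableaux by five forbidden configurations, a description also used in~\cite{Arr}.
After a lemma on bumping paths, it checks in $24$ cases that insertion creates no forbidden configuration.
It then proves injectivity, defines an inverse algorithm, and checks $24$ more cases for the inverse.
The difficulty is that inserting into a row depends on the row below and must respect the row above.

We separate these interactions.
To a row $S$ we attach a set $\mm(S)$ of signed letters, its \emph{profile}, and we define an operation $M\mapsto M\cdot b$ on profiles using Schensted's rule.
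The bijection follows from three facts.
\begin{enumerate}
\item A row $R$ may be placed above $S$ exactly when an entrywise inequality $R\rhd\mm(S)$ holds (Proposition~\ref{p:fits}).
\item Apart from the terminating cases, row insertion is a bijection from the pairs $(R,a)$ with $R\rhd\mm(S)$ to the pairs $(R',b)$ with $R'\rhd\mm(S)\cdot b$ (Propositions~\ref{p:right}--\ref{p:same}).
\item If inserting $b$ turns $S$ into $S'$, then $\mm(S')=\mm(S)\cdot b$, whatever lies below $S$ (Lemma~\ref{l:profile}).
\end{enumerate}
Thus the condition describing the image in (2) says precisely that $R'$ may be placed above $S'$.
One induction now gives well-definedness, injectivity and surjectivity together.
No bumping paths or forbidden configurations are needed.
The case analysis that remains in the bijection concerns the smallest entry of a row and its two neighbors.
The $0$--Hecke statement is proved by commutation and braid moves, as in~\cite{AHHP}, with the profile locating the letters involved.

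We use no result of~\cite{AHHP}, but we take from it the algorithm, its division into right and left halves, and the two ways of signing a row.
Recording the least endpoints of increasing subsequences is Schensted's idea~\cite{Sch}; Thomas and Yong~\cite[Prop.~4.1]{TY} apply it to Hecke insertion.
Lemma~\ref{l:exchange} is a first-row version of the Knuth relations~\cite{Knu}.
Longest unimodal subwords underlie the decomposition tableaux of~\cite{Kra,Lam,Ser}.
Inverting one insertion from a corner and a flag follows~\cite{BKSTY}.

\subsection*{Paper structure}
Section~\ref{s:background} fixes notation and proves two lemmas on Schensted's rule.
Section~\ref{s:sdt} characterizes strict decomposition tableaux by profiles.
Section~\ref{s:insertion} proves Theorem~\ref{t:main}, and Section~\ref{s:final} contains two closing remarks.

\section{Background}
\label{s:background}

\subsection{Signed permutations}

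A \emph{letter} is an element of $\N=\{0,1,2,\dots\}$.
Letters index the Coxeter generators of the group of signed permutations.
Two words are $0$--Hecke expressions for the same signed permutation when they are related by the congruence $\equiv$ generated by
\[
xx\equiv x,\qquad xz\equiv zx\ \ (|x-z|\ge2),\qquad xzx\equiv zxz\ \ (|x-z|=1,\ x,z\ge1),\qquad 0101\equiv1010.
\]
In particular $xzx\equiv zxz$ unless $\{x,z\}=\{0,1\}$, and $xzxz\equiv zxzx$ always.

\begin{lemma}
\label{l:monotone}
Suppose the word $V_1\,x\,z\,V_2$ is strictly monotone.
Then $V_1zV_2\,x\equiv z\,V_1xV_2$.
If $\{x,z\}\ne\{0,1\}$, then also $V_1xzV_2\,x\equiv z\,V_1xzV_2$.
\end{lemma}

\begin{proof}
The letter $x$ commutes with $V_2$, and $z$ commutes with $V_1$.
For the second claim, also use $xzx\equiv zxz$.
\end{proof}

\subsection{Shifted tableaux}

The shifted diagram of a strict partition $\lambda$ has $\lambda_i$ cells in row $i$, starting in column $i$.
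A \emph{corner} is a cell with no cell below it or to its right.
The reading word $\rho(P)$ lists the rows of $P$ from bottom to top, each from left to right.
An element of $\ShSet_n(\lambda)$ fills the cells with the blocks of a set partition of $\{1,\dots,n\}$, so that the numbers in each cell are smaller than those in the cells below it and to its right.

\subsection{Schensted's rule for signed letters}

The \emph{signed letters} are
\[
\cdots<\ov2<\ov1<\ov0<0<1<2<\cdots.
\]
We call barred letters \emph{negative} and the others, including $0$, \emph{positive}.
We write $|z|$ for $z$ with any bar removed, and $\pm A=A\cup\ov A$.
The elements of a finite set $X$ of signed letters are denoted $x_1<x_2<\cdots$, or $(X)_j$, with $x_0=-\infty$ and $x_j=\infty$ for $j>|X|$.

If $x_{j-1}<z\le x_j$, let $X*z$ be obtained by changing $x_j$ to $z$.
For a set $V$, let $X*V$ be the result of inserting the elements of $V$ in \emph{decreasing} order, so that
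\begin{equation}
\label{eq:set}
(X*V)_j=\min\bigl(\{x_j\}\cup(V\cap(x_{j-1},\infty))\bigr).
\end{equation}
Products are evaluated from left to right.
Insertion never increases an entry, and inserting a positive letter does not change the negative entries.
Induction on $n$ gives Schensted's description~\cite{Sch}: $(X*z_1*\dots*z_n)_j$ is the least last term of a strictly increasing subsequence of length $j$ in $x_1\cdots x_{|X|}z_1\cdots z_n$.

Write $X\prec C$ if $x_j<c_j$ whenever $c_j$ is finite.

\begin{lemma}[Bumping]
\label{l:bump}
Fix a finite set $C$, and for a set $X$ put $\kappa_i=\min(x_{i+1},c_i)$.
\begin{enumerate}[(a)]
\item We have $X\prec C*z$ if and only if $X\prec C$ and $x_i<z\le\kappa_i$ for some $i\ge1$.
\item Fix $i\ge1$.
Given $X\prec C$ and $x_{i-1}<x\le x_i<\infty$, put $X'=X*x$, and put $z=x_i$ if $x<x_i$ and $z=\kappa_i$ if $x=x_i$.
Then $(X,x)\mapsto(X',z)$ is a bijection onto the pairs with $X'\prec C$ and $x'_i<z\le\kappa_i$, where $z=\infty$ is allowed.
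\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both conditions imply $X\prec C$, so assume this.
Let $c_{n-1}<z\le c_n$ and $x_i<z\le x_{i+1}$.
Then $X\prec C*z$ means $x_n<z$, which means $n\le i$, which means $z\le c_i$.

(b) Fix all entries of $X$ except the $i$th.
This fixes $\kappa_i$, and $x_i$ ranges over $(x_{i-1},\kappa_i)$.
The pairs with $x<x_i$ correspond to those with $z<\kappa_i$, and the pairs with $x=x_i$ to those with $z=\kappa_i$.
\end{proof}

\begin{lemma}[Exchange]
\label{l:exchange}
Let $x^-$ be the largest element of $V$ below $x$, or $-\infty$ if there is none.
Then $X*V*x=X*z*V'$ in each of the following cases.
\begin{enumerate}[(a)]
\item $x\notin V$, the element $z=x^-$ is finite, and $V'=(V\setminus\{z\})\cup\{x\}$.
\item $x\in V=V'$ and $x^-\le z<x$, and either $z\in X$, or $x^-$ is finite and $X\cap[x^-,z)=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
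Use Schensted's description.
On either side, an increasing subsequence contains at most two inserted letters.
If it contains two, we may take them to be $x^-,x$ on the left side and $z,x$ on the right side.
In (a), the two sides therefore offer the same single letters and the same pair.

In (b) with $z\in X$, the pair $x^-,x$ can be replaced by $z\in X$ followed by $x\in V$, so both sides equal $X*V$.
Otherwise $x^-$ and $z$ exceed the same elements of $X$.
Then the two pairs extend the same subsequences of $X$, and the single letter $z$ can be replaced by $x^-$.
\end{proof}

\section{Strict Decomposition Tableaux}
\label{s:sdt}

A \emph{row} is a word that is empty or \emph{unimodal}, meaning that it has the form $R=r_1>\dots>r_q<\dots<r_\ell$.
The entry $r_q$ is its \emph{dip}, and we set $r_0=r_{\ell+1}=\infty$.
The set of \emph{left letters} is $L=L(R)=\{r_1,\dots,r_{q-1}\}$, and $U(R)=\{r_{q+1},\dots,r_\ell\}$.
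The two \emph{signings} of $R$ are
\[
\TT(R)=\ov{L}\cup\{r_q\}\cup U(R)=\{t_1<\dots<t_\ell\},\qquad \BB(R)=\ov{L}\cup\{\ov{r_q}\}\cup U(R).
\]

We index the row below $R$ by columns, as $S=s_2\cdots s_k$ with dip $s_p$.
Set $s_1=\infty$ and $s_j=\infty$ for $j>k$.
If $S$ is empty, take $k=1$ and $p=0$.
Write $\BB(S)=\{\sigma_2<\dots<\sigma_k\}$ and
\[
A_j=\{s_{j+1},\dots,s_k,r_1,\dots,r_{j-1}\}.
\]

\begin{definition}[{\cite[Def.~4.3]{AHHP}}]
\label{d:sdt}
A \emph{strict decomposition tableau} is a filling of a shifted diagram by letters in which every row is unimodal, and each row $R$ and the next row $S$ satisfy the following.\footnote{In~\cite{AHHP} signed letters are integers, so $\ov0=0$. Separating them adds a violation of (ii) only when $s_j=0$ and $r_q=0$ with $q<j$. In that case (i) fails, or (ii) already fails in column $q$.}
\begin{enumerate}[(i)]
\item Every letter of $S$ is less than $r_1$.
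\item For $2\le j\le k$, no element of $\pm A_j$ lies in $(\sigma_j,t_j]$.
\end{enumerate}
\end{definition}

\begin{definition}
The \emph{profile} of a row $S$ is $\mm(S)=\BB(S)*\ov{U(S)}$.
For a profile $M$ and a letter $x$, put
\[
M\cdot x=\begin{cases}M&\text{if $\ov x$ is the largest element of $M$ below $x$,}\\ M*x*\ov x&\text{otherwise.}\end{cases}
\]
\end{definition}

Let $M=\mm(S)$.
It has $k-1$ elements, and by~\eqref{eq:set},
\begin{equation}
\label{eq:profile}
m_j=\begin{cases}\ov{\max\bigl(\{s_{j+1},\dots,s_k\}\cap[0,s_j)\bigr)}&\text{if }1\le j<p,\\ s_{j+1}&\text{if }j\ge p.\end{cases}
\end{equation}
In particular the positive elements of $M$ form the set $U(S)$.

\begin{lemma}
\label{l:facts}
Let $M=\mm(S)$ and let $x$ be a letter.
\begin{enumerate}[(a)]
\item If $\ov x\in M$ and some positive $z\in M$ has $z<x$ and $M\cap(\ov x,\ov z]=\varnothing$, then $x\in M$.
\item If $\ov x$ is the largest negative element of $M$, then $M\cdot x=M$.
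\item The set $M\cdot x$ is entrywise at most $M*\ov x$, and the two have the same negative elements.
\item If $\ov x<m_n$, then $M\cdot x$ and $M*x$ agree in all positions after the $n$th.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ov x=m_j$ and suppose $x\notin U(S)$.
Then $x=s_{j+1}$, and $z$ is a smaller letter to its right.
So $m_{j+1}\le\ov z$ by~\eqref{eq:profile}, a contradiction.

(b) Either the first clause in the definition of $M\cdot x$ applies, or $M$ has a positive element below $x$.
In the latter case $x\in M$ by (a), so $M*x*\ov x=M$.

(c) This is immediate from the definition.

(d) Under the second clause, $\ov x$ is inserted at a position at most $n$.
Under the first, $\ov x=m_i$ with $i<n$, and $M*x$ differs from $M$ at most in position $i+1$.
\end{proof}

\begin{definition}
A row $R$ \emph{fits over} $M$, written $R\rhd M$, if $\TT(R)\prec M*L(R)$.
\end{definition}

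By~\eqref{eq:set}, $R\rhd M$ is equivalent to the following two conditions.
\begin{enumerate}
\item[(C1)] $\TT(R)\prec M$.
\item[(C2)] For $q\le j\le\ell$, no left letter of $R$ lies in $(m_j,r_{j+1}]$.
\end{enumerate}
Both survive when entries of $M$ are increased, so $R\rhd M\cdot x$ implies $R\rhd M$.
There is a partial converse:
\begin{equation}
\label{eq:harmless}
\text{if $x<r_{q-1}$ and $x\le m_{q-1}$, then}\quad R\rhd M\cdot x\iff R\rhd M.
\end{equation}
Indeed, $M\cdot x$ then agrees with $M$ from position $q$ on, and its only new entries are $x$ or $\ov x$, which exceed $t_{q-1}$.

\begin{proposition}
\label{p:fits}
A sequence of rows forms a strict decomposition tableau if and only if $R\rhd\mm(S)$ for each row $R$ and the next row $S$.
If $R\rhd\mm(S)$ and $\ell\ge1$, the last cell of $R$ is a corner if and only if $(\mm(S)*L)_\ell=\infty$.
\end{proposition}

\begin{proof}
Let $M=\mm(S)$.
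If $S$ is empty, then $M*L$ is $\varnothing$ or $\{r_{q-1}\}$ and both claims are clear.
Suppose $S$ is nonempty.

Since $m_1=\ov{\max S}$, the inequality $t_1<m_1$ says that (i) holds and $q\ge2$.
Definition~\ref{d:sdt} also forces $q\ge2$, since otherwise $r_1\in(\sigma_2,t_2]$.
So assume $t_1<m_1$.
Then the left letter $r_1$ exceeds all of $M$, so $M*L$ has exactly $k$ elements.
Hence $R\rhd M$ forces $k\le\ell$, as does strictness of the shape, and the claim about corners follows.

It remains to compare (ii) with (C1) and (C2).
By~\eqref{eq:profile}, the least element of $\pm\{s_{j+1},\dots,s_k\}$ above $\sigma_j$ is $m_j$.
So the letters of $S$ cause no violation of (ii) exactly when (C1) holds.
Assume it does.
Then $t_{j-1}<m_{j-1}\le\sigma_j$, so the only elements of $\pm\{r_1,\dots,r_{j-1}\}$ that can exceed $\sigma_j$ are unbarred left letters.
These can be at most $t_j$ only if $j>q$.
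In that case $m_{j-1}$ is positive and so equals $\sigma_j$, and the condition becomes (C2).
\end{proof}

\section{Kra\'skiewicz--Hecke Insertion}
\label{s:insertion}

\subsection{Insertion}

We first recall the algorithm from~\cite[Defs.~5.1 and 5.3]{AHHP}.

\begin{definition}
\label{d:row}
\emph{Row insertion} of a letter $a$ into a row $R$ lying above $S$ produces a row $R'$ and an output $b\in\N\cup\{\infty\}$.
If $R$ is empty, then $R'=a$ and $b=\infty$.
Otherwise, \emph{right insertion} first produces a word $R''$ and a value $y$.
Let $i=q$ if $a=r_q$, and otherwise let $i>q$ be least with $r_i\ge a$.
\begin{enumerate}
\item[(R1)] If $a\ne r_i$, let $y=r_i$ and change $r_i$ to $a$.
\item[(R2)] If $a=r_i$ and $r_{i-1}>r_{i+1}$, let $y=r_{i+1}$ and change $r_{i+1}$ to $a$.
\item[(R3)] If $a=r_i$ and $r_{i-1}\le r_{i+1}$, let $y=\min\bigl(\{r_{i+1}\}\cup(A_i\cap(s_i,r_{i+1}))\bigr)$ and keep the row.
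\end{enumerate}
If $y=\infty$, then $R'=R''$ and $b=\infty$.
Otherwise \emph{left insertion} follows, with $r_j$, $q$ and $A_j$ now referring to $R''$.
Let $j$ be least with $r_j\le y$.
\begin{enumerate}
\item[(L1)] If $y\ne r_j$, let $b=r_j$ and change $r_j$ to $y$.
\item[(L2)] If $y=r_j$, keep the row and choose $b$ as follows.
\begin{itemize}
\item For $j<p$, let $b$ be the maximum of $A_j\cap(r_{j+1},s_j)$ if $j+1<q$, and of $A_j\cap[0,s_j)$ if $j+1\ge q$.
If the set is empty, let $b=r_{j+1}$.
\item For $j\ge p$, let $b=s_{j+1}$ if $j+1\ge q$ and either $s_{j+1}<r_{j+1}$ or $s_{j+1}<r_j<\min(r_{j+2},s_{j+2})$.
Otherwise let $b=r_{j+1}$.
\end{itemize}
\end{enumerate}
\end{definition}

To insert $a$ into a tableau, row insert it into the first row, row insert the output into the second row, and so on.
The process \emph{terminates} in the row whose output is $\infty$.
To compute $KH(a_1,\dots,a_n)=(P,Q)$, insert the letters in order into the empty tableau.
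If inserting $a_h$ creates a cell, put $h$ in that cell of $Q$.
Otherwise add $h$ to the lowest cell of $Q$ in the column where the terminating row ends.

\begin{remark}
\label{r:conventions}
In~\cite{AHHP} the boundary values are printed as $r_0=s_1=-\infty$.
This is correct for the signed sequences, but as letters they must be $+\infty$.
With $r_0=-\infty$, the word $121$ would produce the row $22$.
With $s_1=-\infty$, inserting $0$ into the tableau with rows $202$ and $1$ would produce rows $202$ and $10$, violating (ii).
We have also made explicit that $q$ refers to $R''$ during left insertion.
\end{remark}

\subsection{Inverting row insertion}

Fix a row $S$ and let $M=\mm(S)$.
For a nonempty row $R$, we use the notation
\begin{gather*}
u=r_{q-1},\qquad d=r_q,\qquad v=r_{q+1},\qquad e=m_{q-1},\qquad f=m_q,\\
C=M*L,\qquad \kappa_i=\min(r_{i+1},c_i)\ \ (i\ge q),\qquad \kappa=\kappa_q.
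\end{gather*}
One configuration needs its own rule:
\begin{equation}
\tag{$\star$}
d<e<u<\min(v,f).
\end{equation}
When $(\star)$ holds, $\kappa=u$.

We factor row insertion into two bijections, which differ slightly from right and left insertion.
For $R\rhd M$, define $\Phi(R,a)=(R^*,y)$ by the first rule that applies.
\begin{enumerate}
\item[$(\Phi0)$] If $Ra$ is unimodal, let $R^*=Ra$ and $y=\infty$.
\item[$(\Phi1)$] If $a>d$, apply Lemma~\ref{l:bump}(b) to $\TT(R)\prec C$ and $x=a$, obtaining $(\TT(R^*),y)$.
\item[$(\Phi2)$] If $a<d$, change $v$ to $a$ and let $y=v$.
\item[$(\Phi3)$] If $a=d$ and $v<u$, swap $d$ and $v$ and let $y=v$.
\item[$(\Phi4)$] If $a=d$ and $(\star)$ holds, change $u$ to $e$ and let $y=u$.
\item[$(\Phi5)$] If $a=d$, keep the row and let $y=\kappa$.
\end{enumerate}
Let $\cT$ be the set of nonempty rows $R\rhd M$ whose last cell is a corner, and let
\begin{align*}
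\cI&=\{(R,y): y\in\N,\ \ \TT(R)\prec M*L*y,\ \text{ and } y\ge u\text{ or }y>v\},\\
\cO&=\{(R,b): b\in\N,\ \ R\rhd M\cdot b\}.
\end{align*}
For $(R,y)\in\cI$, define $\Psi(R,y)=(R',b)$ as follows.
\begin{enumerate}
\item[$(\Psi1)$] If $y>u$, apply Lemma~\ref{l:bump}(b) to $\TT(R)\prec M$ and $x=\ov y$, obtaining $(\TT(R'),\ov b)$.
\item[$(\Psi2)$] If $v<y<u$, change $d$ to $y$ and let $b=d$.
\item[$(\Psi3)$] If $y=u$, keep the row and let $b=|\min(e,d)|$.
\end{enumerate}

\begin{example}
Let $S=02$ and $R=5314$.
Then $M=\{\ov2,2\}$ and $\TT(R)=\{\ov5,\ov3,1,4\}\prec C=\{\ov2,2,3\}$.
For $a=0$, rule $(\Phi2)$ gives $(5310,4)$, and then $(\Psi1)$ gives $(5410,3)$.
The row $5410$ fits over $M\cdot3=\{\ov3,2,3\}$, which is the profile of the new second row $023$.
For $a=1$, rule $(\Phi4)$ gives $(5214,3)$, and then $(\Psi1)$ gives $(5314,2)$.
\end{example}

\begin{proposition}
\label{p:right}
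The map $\Phi$ is a bijection from $\{(R,a):R\rhd M\}$ onto the disjoint union of $\cI$ and two copies of $\cT\times\{\infty\}$, one reached by $(\Phi0)$ and one by the other rules.
\end{proposition}

\begin{proof}
Suppose $Ra$ is unimodal.
If $S$ is empty, then $R\rhd M$ and $Ra\in\cT$ both hold.
Otherwise each of them forces $m_\ell=\infty$, and then (C1) and (C2) read the same for $R$ and $Ra$.
So $(\Phi0)$ is a bijection onto $\cT\times\{\infty\}$.

By Lemma~\ref{l:bump}(a), $\cI$ and the second copy of $\cT\times\{\infty\}$ together consist of the pairs $(R^*,y)$ with $R^*\rhd M$ and
\[
r_i<y\le\kappa_i\ \text{ for some }i>q,\qquad\text{or}\qquad u\le y\le\kappa.
\]
Here and in the rest of the proof, the notation refers to $R^*$.
Rule $(\Phi1)$ does not change $L$ or the dip, so by Lemma~\ref{l:bump}(b) it is a bijection onto the pairs of the first kind.

We claim that the other rules have the following images and inverses.
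In each line $a=d$, and $R$ agrees with $R^*$ outside columns $q-1$ and $q$.
\[
\begin{array}{c|l|c}
\text{rule}&\text{pairs $(R^*,y)$ with $R^*\rhd M$ and}&\text{columns $q-1,q$ of $R$}\\\hline
(\Phi2)&u<y<\kappa,\quad u<e&u\ \ y\\
(\Phi3)&y=u<\min(v,f),\quad d<e&d\ \ u\\
(\Phi4)&u<y<\kappa,\quad u=e&y\ \ d\\
(\Phi5)&y=\kappa\ge u,\quad(\star)\text{ fails}&u\ \ d
\end{array}
\]
For the last line, note that $u\le v$ implies $u\le f$ by (C2), so $u\le v$ is equivalent to $u\le\kappa$.
In the first three lines, all letters in columns $q-1$ and $q$ of both rows are less than $f$, so they play no role in (C2) for $j\ge q$.
We therefore need only compare unimodality, (C1) in these two columns, and (C2) for $j=q-1$.
For $R^*$ the conditions are $\ov u<e$ and $d<f$, and in each case they follow from those for $R$, which are as follows.
\begin{itemize}
\item In $(\Phi2)$, the dip of $R$ is $u$. The conditions are $u<y<v$, $u<e$, $y<f$, and that no left letter lies in $(e,y]$. Equivalently, $u<y<\kappa$ and $u<e$.
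\item In $(\Phi3)$, the dip of $R$ is $d$ and its left letters exceed $u$. The conditions are $u<v$, $d<e$ and $u<f$.
\item In $(\Phi4)$, the conditions are $y<r_{q-2}$ and $(\star)$ for $R$. They say $u=e<y<\min(v,f,r_{q-2})=\kappa$.
\end{itemize}

Finally, the four images partition the pairs with $u\le y\le\kappa$.
If $y<\kappa$, then $u<c_q$, so $u\le e$ and the pair lies in exactly one of the first three lines.
A pair with $y=\kappa$ lies in the line $(\Phi3)$ when $(\star)$ holds and in the line $(\Phi5)$ when it fails.
\end{proof}

\begin{proposition}
\label{p:left}
The map $\Psi$ is a bijection from $\cI$ onto $\cO$.
\end{proposition}

\begin{proof}
Let $(R',b)\in\cO$, with the notation referring to $R'$.
Lemma~\ref{l:facts}(c) gives $\TT(R')\prec M*\ov b$, so $q\ge2$ and $\ov b\le e$.
If $\ov b<e<b$, then $d<(M\cdot b)_q\le b$.
Hence exactly one of the following holds:
\[
\text{(1) }\ \ov b<\min(\ov d,e),\qquad\text{(2) }\ b<\min(e,d),\qquad\text{(3) }\ b=|\min(e,d)|.
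\]
We show that the three rules of $\Psi$ are bijections onto these three parts of $\cO$.
From now on the notation refers to the input $R$, and $L'=L(R')$.

\smallskip
\noindent\textbf{Rule $(\Psi1)$.}
This rule preserves $q$ and $d$, and it acts at a position $j\le q-1$.
For $j<q-1$, every output has $\ov b\le\min(t_{j+1},m_j)<\min(\ov d,e)$.
For $j=q-1$, we have $\ov y<t_j=\ov b$, and $t_j$ is bounded above only by $\min(\ov d,e)$.
So by Lemma~\ref{l:bump}, the rule matches the pairs with $\TT(R)\prec M$ and $y>u$ with the pairs of type (1) having $\TT(R')\prec M*\ov b$.
For matched pairs we must show
\begin{equation}
\label{eq:psi}
\TT(R)\prec M*L*y\iff\TT(R')\prec(M\cdot b)*L'.
\end{equation}
Both sides hold in columns $1,\dots,q$, by Lemma~\ref{l:facts}(c),(d) and because every inserted positive letter exceeds $d$.
In later columns $R$ and $R'$ agree, and $(M\cdot b)*L'$ agrees with $M*b*L'$ by Lemma~\ref{l:facts}(d) and~\eqref{eq:set}.
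So~\eqref{eq:psi} follows from
\[
M*L*y=M*b*L',
\]
which is an instance of Lemma~\ref{l:exchange}.
If $y\notin L$, use part (a).
If $y=r_j$, use part (b) with $x^-=r_{j+1}$.
Its hypothesis is trivial when $b=r_{j+1}$.
Otherwise $\ov b=m_j$ and $\ov{r_{j+1}}<m_{j+1}$, so if $M$ meets $[r_{j+1},b)$, then $b\in M$ by Lemma~\ref{l:facts}(a).

\smallskip
\noindent\textbf{Rule $(\Psi2)$.}
Ignoring $M$, this rule matches the pairs with $v<y<u$ with the pairs $(R',b)$ in which $R'$ has a left letter and $b$ is less than the dip of $R'$.
That dip is in column $q+1$, so $(R',b)$ has type (2) exactly when $b<f$.
We have $L'=L\cup\{y\}$ and $M*L*y=M*L'$, and $\TT(R')$ is obtained from $\TT(R)$ by changing $d$ to $\ov y$.
Therefore $(R,y)\in\cI$ if and only if $R'\rhd M$ and $b=d<f$.
By~\eqref{eq:harmless}, this says that $(R',b)$ is an element of $\cO$ of type (2).

\smallskip
\noindent\textbf{Rule $(\Psi3)$.}
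Let $q\ge2$ and $b=|\min(e,d)|$.
Since $M*L*u=M*L$, we have $(R,u)\in\cI$ if and only if $R\rhd M$.
We claim that $R\rhd M$ implies $R\rhd M\cdot b$; the converse always holds.
If $e$ is not negative, this is~\eqref{eq:harmless}.
Otherwise $e=\ov b$ is the largest negative element of $M$, because $f>d$, and so $M\cdot b=M$ by Lemma~\ref{l:facts}(b).
\end{proof}

\begin{proposition}
\label{p:same}
Let $R\rhd M$ and $\Phi(R,a)=(R^*,y)$.
Row insertion of $a$ into $R$ yields $(R^*,\infty)$ if $y=\infty$, and $\Psi(R^*,y)$ otherwise.
\end{proposition}

\begin{proof}
We first show that (R3) outputs $\kappa_i$, by checking that the least element of $A_i\cap(s_i,\infty)$ is $c_i$.
If $i=1$ or $i>k$, this set is empty and $c_i=\infty$.
Otherwise $m_i>r_i$ gives $i\ge p$, so the letters of $S$ contribute the minimum $s_{i+1}=m_i$.
If $i>p$, then $s_i=m_{i-1}>t_{i-1}$.
If $i=p$, then $t_{i-1}<m_{i-1}\le\ov{s_i}$, so $i=q$ and all left letters exceed $s_i$.
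In both cases $R$ contributes the left letters above $m_{i-1}$, and~\eqref{eq:set} gives the claim.

Next consider (L2) for a row that fits over $M$.
If $j<p$, then $r_1,\dots,r_{j-1}$ exceed $s_j$ by (C1), so $\max(A_j\cap[0,s_j))=|m_j|$.
If $j\ge p$, then $s_{j+1}=m_j$ and $s_{j+2}=m_{j+1}$.
Hence (L2) gives $\ov b=\min(t_{j+1},m_j)$ for $j<q-1$.
For $j=q-1$ it gives $b=e$ if $(\star)$ holds, and $b=|\min(e,d)|$ if not.

In cases $(\Phi0)$, $(\Phi1)$, $(\Phi2)$ and $(\Phi5)$, right insertion therefore equals $\Phi$.
By the proof of Proposition~\ref{p:right}, the resulting row fits over $M$, and it does not satisfy $(\star)$ if $y$ is its last left letter.
So left insertion equals $\Psi$.
In case $(\Phi3)$, rules (R2) and (L1) swap $d$ and $v$ and output $d$, as do $(\Phi3)$ and $(\Psi3)$.
In case $(\Phi4)$, rules (R3) and (L2) keep $R$ and output $e$, as do $(\Phi4)$ and $(\Psi1)$.
\end{proof}

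\subsection{From rows to tableaux}

The row $R'$ depends on $S$, but its profile does not.

\begin{lemma}
\label{l:profile}
If $R\rhd\mm(S)$ and row inserting $a$ turns $R$ into $R'$, then $\mm(R')=\mm(R)\cdot a$.
\end{lemma}

\begin{proof}
If $Y$ is either signing of a row and $V$ is its set of positive elements, then the profile of that row is $Y*\ov V$.
For $\TT(R)$ this holds because $\ov d$ is inserted first and $\TT(R)*\ov d=\BB(R)$.

Take $Y=\TT(R)$ in cases $(\Phi4)$ and $(\Phi5)$, and $Y=\BB(R)$ otherwise.
Let $X=Y*a$, and let $V$ and $V'$ be the sets of positive elements of $Y$ and $X$.
We claim that
\begin{equation}
\label{eq:update}
\mm(R)\cdot a=X*\ov V*\ov a.
\end{equation}
The largest negative element of $\mm(R)$ is $\ov d$ if $u\le v$, and otherwise it lies in $\ov{U(R)}$.
So in cases $(\Phi4)$ and $(\Phi5)$, where $a=d$ and $X=Y$, both sides of~\eqref{eq:update} equal $\mm(R)$.
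In the other cases, inserting $\ov V$ only replaces negative entries, so it commutes with inserting $a$, and the right side is $\mm(R)*a*\ov a$.
If the first clause in the definition of $\mm(R)\cdot a$ applies, then $a\in U(R)$, so $\mm(R)$ contains both $a$ and $\ov a$, and again both sides equal $\mm(R)$.
This proves~\eqref{eq:update}.

Let $y$ be the output of right insertion.
If $y=\infty$, then $X$ is a signing of $R'$, and $V'=V\cup\{a\}$ has maximum $a$.
So $X*\ov V*\ov a=X*\ov{V'}=\mm(R')$.

If $y$ is finite, then Definition~\ref{d:row} shows that $X*\ov y$ is a signing of $R'$ whose set of positive elements is $V'$.
It therefore suffices to show
\[
X*\ov V*\ov a=X*\ov y*\ov{V'},
\]
which is again Lemma~\ref{l:exchange}.
If $a\notin V$, then $y$ is the element of $V$ displaced by $a$, and part (a) applies.
If $a=r_i\in V$, then $y=\kappa_i$.
Either $y$ is a left letter, so that $\ov y\in X$, or $y\in\{r_{i+1},m_i\}$.
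In the latter case $r_{i+1}$ is finite, and $(y,r_{i+1}]$ contains no left letter by (C2).
So part (b) applies.
\end{proof}

\begin{theorem}
\label{t:step}
Insertion is a bijection from pairs $(P,a)$, with $P$ a strict decomposition tableau and $a\in\N$, to triples $(P',\gamma,\varepsilon)$, with $P'$ a strict decomposition tableau, $\gamma$ a corner of $P'$ and $\varepsilon\in\{0,1\}$.
Here $\gamma$ is the last cell of the terminating row, and $\varepsilon=1$ if this cell is new and $\varepsilon=0$ if the shape is unchanged.
\end{theorem}

\begin{proof}
We show by induction on $i$ that insertions terminating in row $i$ correspond bijectively to triples with $\gamma$ in row $i$.
For $i=1$ the lower rows are unchanged, and the claim follows from Propositions~\ref{p:fits}, \ref{p:right} and~\ref{p:same}.

Let $i>1$.
Split $P$ into its first row $R$ and the remaining tableau $P_0$, and let $S$ be the first row of $P_0$.
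For fixed $P_0$, Propositions~\ref{p:right}--\ref{p:same} match the pairs $(R,a)$ that do not terminate in the first row with the pairs $(R',b)$ such that $R'\rhd\mm(S)\cdot b$.
By induction, the pairs $(P_0,b)$ that terminate in row $i-1$ of $P_0$ match the triples $(P_0',\gamma,\varepsilon)$ with $\gamma$ in that row.
By Lemma~\ref{l:profile}, the first row $S'$ of $P_0'$ has $\mm(S')=\mm(S)\cdot b$.
So the condition on $R'$ is $R'\rhd\mm(S')$.
By Proposition~\ref{p:fits}, this says exactly that $R'$ placed above $P_0'$ is a strict decomposition tableau.
\end{proof}

\subsection{Reading words}

The profile also detects letters that a row absorbs.

\begin{lemma}
\label{l:absorb}
Let $M=\mm(S)$.
Then $Sx\equiv S$ in each of the following cases.
\begin{enumerate}[(a)]
\item $x\in M$ and $x+1\notin M$.
\item $\ov x\in M$, and either $x\ge1$ and $\ov{x-1}\notin M$, or $x=0$ and $1\notin M$.
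\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $x$ commutes with every letter after its last occurrence in $S$.

In (b), let $\ov x=m_j$ and consider the first $x$ after $s_j$.
By~\eqref{eq:profile}, the letters between $s_j$ and this $x$ are less than $x$.
No $x-1$ follows it, since otherwise $x=s_{j+1}$ and $m_{j+1}=\ov{x-1}$.
If no $x+1$ follows it either, we are done.
Otherwise $x+1\in M$, so $x\ge1$, and $s_j=x+1$ by~\eqref{eq:profile}.
Commuting letters gives $S\equiv S_0\,(x+1)\,x\,(x+1)\,S_1$, where $x$ commutes with $S_1$.
This word absorbs $x$ by the braid relation.
\end{proof}

\begin{proposition}
\label{p:hecke}
Suppose $R\rhd\mm(S)$ and row inserting $a$ into $R$ yields $(R',b)$.
Then $Ra\equiv R'$ if $b=\infty$, and $SRa\equiv SbR'$ otherwise.
\end{proposition}

\begin{proof}
If $b=\infty$, then $R'=Ra$, or $R'=R$ ends in $a$.
So let $b$ be finite.
We also write $L$ for the word $r_1\cdots r_{q-1}$.

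\smallskip
\noindent\textbf{Three special cases.}
In case $(\Phi3)$, commutations give $Ra\equiv dR'=bR'$.
In case $(\Phi4)$, we have $Ra\equiv R=R'$, and $Sb\equiv S$ by Lemma~\ref{l:absorb}(a) since $b=e<u<f$.

Call the insertion \emph{critical} if it uses $(\Phi5)$ with $y=u=d+1$ and has $b=d$, so that $R'=R$.
If moreover $v=u$, then $udud\equiv dudu$ gives $Rd\equiv dR$.
If instead $v>u$, then $Rd\equiv R$, and we must show $SdR\equiv SR$.
Here $e<c_q=u\le f$, so $b=d$ forces $e\in\{d,\ov d\}$.
If $f>u$, then $Sd\equiv S$ by Lemma~\ref{l:absorb}.

If $f=u$, then~\eqref{eq:profile} gives $S=S_0\,d\,u\,S_1$, where $S_0$ ends in $1$ if $d=0$.
Write $R=L_0\,u\,d\,R_1$.
By (C1) and (C2), the letters of $S_1$ and $L_0$ exceed $v$, so they commute with $d$ and $u$.
Hence $Su\equiv S$, and $Sdu\equiv Sd$ by a braid relation.
It follows that
\[
SdR\equiv S\,dud\,L_0R_1\equiv S\,d\,L_0R_1\equiv S\,ud\,L_0R_1\equiv SR.
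\]

In all remaining cases, let $W$ be $R^*$ with $y$ placed just before the dip.
We show that $SRa\equiv SW\equiv SbR'$.

\smallskip
\noindent\textbf{The right half.}
In case $(\Phi2)$, commutations give $Ra\equiv W$.
In cases $(\Phi1)$ and $(\Phi5)$, Lemma~\ref{l:monotone} applied to $r_q\cdots r_\ell$ gives $Ra\equiv W$ if $a<r_i$, and also if $a=r_i$ and $y=r_{i+1}$.
The excluded pair $a=0$, $y=1$ would force $u=v=1$ and $b=0$, which is critical.

This leaves $a=r_i$ and $y=c_i<r_{i+1}$.
Then $Ra\equiv R$, so it suffices to show $SLy\equiv SL$.
By~\eqref{eq:set}, if $y-1$ is a left letter, then $m_{i-1}=y-1\ge1$.
\begin{itemize}
\item Suppose $y\ne m_i$, so that $y\in L$ and $y\notin M$.
If $y-1\notin L$, then $Ly\equiv L$.
Otherwise $Ly\equiv(y-1)L$ by Lemma~\ref{l:monotone}, and $S(y-1)\equiv S$ by Lemma~\ref{l:absorb}(a).
\item Suppose $y=m_i$.
By (C1) and (C2), $y+1$ lies in neither $M$ nor $L$, so $Sy\equiv S$.
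If $y-1\notin L$, then $y$ commutes with $L$.
Otherwise $y-1,y$ are consecutive in $U(S)$, and $SL\equiv W_1\,(y-1)\,y\,(y-1)\,W_2$, where $y$ commutes with $W_2$.
This word absorbs $y$.
\end{itemize}

\noindent\textbf{The left half.}
The notation now refers to $R^*$.
In case $(\Psi1)$, Lemma~\ref{l:monotone} applied to $L$ gives $W\equiv bR'$ if $y\notin L$, and also if $y=r_j$ and $b=r_{j+1}$, since then $b>d\ge0$.
Otherwise $y=r_j$ and $\ov b=m_j<\ov{r_{j+1}}<m_{j+1}$.
Then $W\equiv R'$, and $Sb\equiv S$ by Lemma~\ref{l:absorb}(b).

In case $(\Psi2)$, we have $y\ge d+2$, and commutations give $W\equiv dR'$.

In case $(\Psi3)$, we have $W\equiv R'$.
If $b\ne d$, then $b=|e|$ and $e<d<f$, so $Sb\equiv S$ by Lemma~\ref{l:absorb}.
If $b=d$ and $u\ge d+2$, then $dR'\equiv R'$.
Finally, if $b=d$ and $u=d+1$, then $y=u\le v$, so the pair came from $(\Phi3)$ or from a critical insertion.
\end{proof}

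\begin{proof}[Proof of Theorem~\ref{t:main}]
In an element of $\ShSet_n(\lambda)$ with $n\ge1$, the number $n$ lies in a corner $\gamma$.
Deleting it, and deleting $\gamma$ if it becomes empty, leaves a standard set-valued tableau on $\{1,\dots,n-1\}$.
Conversely, that tableau, the corner $\gamma$, and whether $n$ is alone in $\gamma$ determine the original.
By Theorem~\ref{t:step}, the terminating row always ends in a corner, so the recording rule places $n$ there, and $n$ is alone exactly when $\varepsilon=1$.
Theorem~\ref{t:step} and induction on $n$ now show that $KH$ is a bijection.

Applying Proposition~\ref{p:hecke} to each row in turn gives $\rho(P)\,a\equiv\rho(P')$ whenever inserting $a$ turns $P$ into $P'$.
Hence $a_1\cdots a_n\equiv\rho(P)$ for $KH(a_1,\dots,a_n)=(P,Q)$.
\end{proof}

\section{Concluding Remarks}
\label{s:final}

\subsection{}
By Lemma~\ref{l:profile}, the first row of the insertion tableau of $a_1\cdots a_n$ has profile $\varnothing\cdot a_1\cdot a_2\cdots a_n$.
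A profile has as many elements as its row.
So the length of the first row can be found in one pass through the word, without computing the lower rows on which its entries depend.

\subsection{}
Theorem~\ref{t:main} yields the enumeration of $0$--Hecke expressions in~\cite[Cor.~1.2]{AHHP}.
Our argument does not address the conjectured $GQ$ expansion~\cite[Conj.~1.3]{AHHP}.
It would be interesting to know whether the inequality in Proposition~\ref{p:fits} simplifies the proof of the Pieri case in~\cite{Arr} or helps to extend it.

\end{document}
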